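# A short proof of the logarithmic product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Herr's product formula for the virtual classes of stable log maps, for arbitrary log smooth quasi-projective targets, using only ordinary intersection theory. After one base change, the two sides of the formula are ordinary virtual pullbacks of the fundamental classes of two birational models of $M_{g,n}$, one proper over the other. No theory of log normal cones, logarithmic pushforward theorem or semistable reduction is needed.

## 1. Introduction

We work over $\mathbb C$ with fine saturated (fs) log structures. Fix $g,n$ with $2g-2+n>0$. Let $\mathfrak M$ and $\overline M$ be the log stacks of prestable and stable $n$-pointed curves of genus $g$, and let $\Delta\colon\overline M\to\overline M^2$ be the diagonal. Let $\mathcal M(V)$ be the stack of stable log maps from such curves to $V$. For two targets, stabilizing the two projections gives a map

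$$h\colon \mathcal M(V_1\times V_2)\longrightarrow Q:=\mathcal M(V_1)\times^{\rm fs}_{\overline M}\mathcal M(V_2).$$

**Theorem** (Herr [H, Theorem 5.6]). *Let $V_1,V_2$ be log smooth quasi-projective log schemes. Then $h$ is proper, and in $A_*(Q)$ we have*

$$h_*[\mathcal M(V_1\times V_2)]^{\rm vir}=\Delta^!_{\log}\big([\mathcal M(V_1)]^{\rm vir}\times[\mathcal M(V_2)]^{\rm vir}\big).$$

The right side is Herr's log Gysin pullback, recalled in §2.4.

### Previous results

Behrend [B2] proved the formula for trivial log structures. Lee and Qu [LQ] proved it when one factor has trivial log structure. Two proofs allow both factors to be logarithmic.

- Herr [H] proves the theorem as stated. He develops log normal sheaves and cones (§§1–2 there), functoriality and commutativity of log Gysin maps (§3), and a logarithmic version of Costello's pushforward theorem (§4).
- Ranganathan [R] proves a version for projective simple normal crossings pairs, on log modifications of the moduli spaces. He uses toroidal resolution and weak semistable reduction to make stabilization flat with reduced fibres.

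Herr's machinery has since been extended to $K$-theory [CHL] and to general log virtual pullbacks [HHS]. I know of no earlier proof for two logarithmic factors that avoids both this machinery and semistable reduction.

### What is new

The contribution is the proof in §4, which avoids both. It follows Behrend's outline and completes an approach proposed by Lee and Qu. They suggested working over Olsson's stack of log structures, but observed that the square over $\Delta$ is then not cartesian on underlying stacks [LQ, §3.1]. We get around this by treating the two sides differently.

- **For the pushforward**, we take the fs base change *to* Olsson's stack. The square over $\Delta$ need not be cartesian on underlying stacks. Properness survives because saturation is finite, and birationality can be read off where the log structure is trivial. This replaces the logarithmic Costello theorem.
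- **For the pullback**, we apply Olsson's construction *as a functor* to the square over $\Delta$. It becomes an ordinary cartesian square with smooth vertical arrows. This replaces the exact sequences of log cones and the compatible triples of obstruction theories.

Applying Costello's theorem along a strict map is an idea used in [AW], [LQ] and [R]. Expressing log Gysin maps through Olsson's stack is due to Herr. We also use an observation of Siebert to avoid comparing maps to cotangent complexes.

Section 2 lists the standard facts we cite. Section 3 reproves three known lemmas, so that no result of [B2], [LQ], [H] or [R] is assumed.

## 2. Definitions and standard facts

Stacks are algebraic and locally of finite type over $\mathbb C$, with diagonal of finite presentation. Adjectives without "log" refer to underlying stacks. "DM" means Deligne–Mumford, and étale maps may be of DM type rather than representable.

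Chow groups are those of Kresch [Kr], with rational coefficients. On a stack that is not quasi-compact, a class means a compatible system of classes on the quasi-compact open substacks. All stacks below have affine stabilizers, so these open substacks are stratified by quotient stacks [Kr, Proposition 3.5.9].

### 2.1. Olsson's stack

For a log stack $T$, let $LT$ be Olsson's algebraic stack $\mathcal Tor_T$ [O1]. A map from a scheme $S$ to $LT$ is an fs log structure on $S$ together with a log map $S\to T$. Give $LT$ its tautological log structure. Every log map $U\to T$ factors uniquely through a strict map $U\to LT$. For the identity of $T$, this is an open immersion $T\subset LT$.

**(L1)** By its definition, $L$ takes fs fibre products to ordinary fibre products. If $U\to T$ is strict, its fs base changes are ordinary base changes, and $LU=U\times_T LT$.

**(L2)** A map $U\to T$ is log smooth (log étale) if and only if $LU\to LT$ is smooth (étale) [O1, Theorem 4.6]. For stacks we take this as the definition. The projection $LT\to T$ is log étale [O1, Corollary 5.25], [O2, §2].

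**(L3)** An fs fibre product is finite over the ordinary fibre product [Og, III.2.1].

**(L4)** Let $T^\circ\subset T$ be the open substack where the log structure is trivial. It represents log maps to $T$ from schemes with trivial log structure. Hence $T\mapsto T^\circ$ commutes with fs fibre products, and $(LT)^\circ=T^\circ$. If $T$ is log smooth over $\mathbb C$, then it is smooth-locally toric [KK, Theorem 3.5], so $T$ is normal and $T^\circ$ is dense.

### 2.2. Stable log maps

A *contraction* is a map $p\colon C\to C'$ of $n$-pointed prestable curves over a base $S$, preserving the markings, with $Rp_*\mathcal O_C=\mathcal O_{C'}$. It has connected fibres, and it is an isomorphism near any point that is isolated in its fibre.

Every map from $C$ to a quasi-projective $S$-scheme factors uniquely as a contraction followed by a stable map, compatibly with base change [BM, §3]. This is its *stabilization*.

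If $C$ is a log curve with log structure $\mathsf M_C$, then $(C',p_*\mathsf M_C)$ is a log curve, compatibly with base change [AMW, Appendix B]. By adjunction, log maps $C'\to V$ are the same as log maps $C\to V$ whose underlying map factors through $p$. Thus log maps also have unique stabilizations. This is how $h$ and the log map $\mathfrak M\to\overline M$ are defined.

For $V$ log smooth and quasi-projective, $\mathcal M(V)$ is a DM stack with a log structure [GS], [W]. Let $\pi$ be its universal curve and $f$ its universal map. The strict map $\mathcal M(V)\to L\mathfrak M$ has a perfect obstruction theory whose dual complex is $R\pi_*f^*T_V^{\log}$. This defines $[\mathcal M(V)]^{\rm vir}$ [GS, §5].

The curve $\pi$ has a relatively ample line bundle. So on each quasi-compact open substack, $R\pi_*f^*T_V^{\log}$ is represented by a two-term complex of vector bundles [B1, proof of Proposition 5].

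### 2.3. Ordinary virtual pullbacks

Let $a\colon X\to Y$ be a map of DM type with a perfect obstruction theory. For each $T\to Y$ there is a virtual pullback $a^!\colon A_*(T)\to A_*(X\times_YT)$ [Ma]. If $T$ is pure-dimensional, $a^![T]$ is the virtual class of the pulled-back obstruction theory. We use two facts, neither of which involves log structures.

**(V1)** Virtual pullbacks commute with restriction to open substacks and with one another [Ma, Theorems 4.1 and 4.3]. This includes Gysin maps of regular local immersions.

**(V2)** Let $l\colon D\to P$ be a proper birational map of DM type between integral stacks over $Y$. Suppose $X\times_YD$ and $X\times_YP$ are DM stacks. Then the base change of $l$ pushes $a^![D]$ forward to $a^![P]$. This is Costello's theorem [Co, Theorem 5.0.1], in the corrected form [HW, Theorem 1.1].

### 2.4. The right side of the formula

From now on, put

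$$M=\mathcal M(V_1\times V_2),\qquad X=\mathcal M(V_1)\times\mathcal M(V_2),\qquad Y=L(\mathfrak M^2).$$

Let $a\colon X\to Y$ be the canonical **strict** map. It factors through $L\mathfrak M\times L\mathfrak M$, which is étale over $Y$ by (L2). So the sum of the obstruction theories of the two factors is an obstruction theory for $a$. Its virtual class $a^![Y]$ is the product of the two virtual classes.

The log Gysin map is not an operator on $A_*(X)$. It is evaluated using the natural extension $a^![LY]$ of the virtual class to $LX=X\times_YLY$. Here $LY$ is integral, by (L2) and (L4).

By (L1), the map

$$\delta=L\Delta\colon L\overline M\longrightarrow L(\overline M^2)$$

is the diagonal of the smooth DM-type map $L\overline M\to L(\operatorname{Spec}\mathbb C)$. It is therefore a regular local immersion, with normal bundle pulled back from $T^{\log}_{\overline M}$. Its base change to $LX$ is $LQ\to LX$, again by (L1). The right side of the theorem is

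$$\Delta^!_{\log}\big([\mathcal M(V_1)]^{\rm vir}\times[\mathcal M(V_2)]^{\rm vir}\big)=\big(\delta^!a^![LY]\big)\big|_Q.\tag{1}$$

This is Herr's class, written in our notation. He evaluates the iterated log Gysin map as the composite of the ordinary virtual pullbacks along $Q\to LX\to LY$, with obstruction theories pulled back from $\Delta$ and $a$ [H, Remark 3.4 and the proof of Theorem 3.12]. The first of these arrows is the open immersion $Q\subset LQ$ followed by the base change of $\delta$, which gives (1).

## 3. Three lemmas

The first lemma is due to Behrend [B2], and its logarithmic form to Lee and Qu [LQ]. Let $\mathfrak D$ be the stack of prestable curves $C/S$ with two contractions $p_i\colon C\to C_i$ such that $(p_1,p_2)\colon C\to C_1\times_SC_2$ is stable. Define

$$\sigma\colon\mathfrak D\to\mathfrak M,\qquad \tau\colon\mathfrak D\to\mathfrak M^2$$

by remembering $C$ and $(C_1,C_2)$ respectively.

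Give $\mathfrak D$ the log structure that makes $\sigma$ strict. Pushing forward the log structure of $C$ makes $\tau$ a log map. The two resulting log maps $\mathfrak D\to\overline M$ are canonically isomorphic, since both are the stabilization of $C$.

**Lemma 1.**

1. *The map $\tau$ is proper and of DM type.*
2. *The map $\sigma$ is étale.*
3. *Stabilization identifies $M$ with $X\times^{\rm fs}_{\mathfrak M^2}\mathfrak D$.*

*Proof.* (1) Fix curves $C_1,C_2$ over a finite type scheme $S$. Working étale locally on $S$, we may assume they are projective. For a projective $S$-scheme $Z$, let $K(Z)$ be the stack of ordinary stable maps to the fibres of $Z/S$. In each degree it is a proper DM stack over $S$ [AV, Theorem 1.4.1]. Degrees add for the product polarization, so the stabilization map

$$K(C_1\times_SC_2)\longrightarrow K(C_1)\times_SK(C_2)$$

is proper. A map $C\to C_i$ is a contraction exactly when its stabilization is isomorphic to the pointed stable map $\mathrm{id}_{C_i}$, and the isomorphism is then unique. Hence $S\times_{\mathfrak M^2}\mathfrak D$ is the base change of the displayed map along the section $(\mathrm{id}_{C_1},\mathrm{id}_{C_2})$. This proves (1), and shows that $\mathfrak D$ is algebraic and locally of finite type.

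(2) Let $S\subset\widetilde S$ be a small extension of Artin local schemes, with ideal $J$. Let $p\colon C\to C'$ be a contraction over $S$, and let $\widetilde C$ be a deformation of $C$ over $\widetilde S$. Apply $p_*$ to the sequence $0\to J\otimes\mathcal O_C\to\mathcal O_{\widetilde C}\to\mathcal O_C\to0$. Since $p$ is a contraction, we get an exact sequence

$$0\to J\otimes\mathcal O_{C'}\to p_*\mathcal O_{\widetilde C}\to\mathcal O_{C'}\to0.$$

So $p_*\mathcal O_{\widetilde C}$ defines a flat deformation of $C'$ to which $p$ extends as a contraction. Its markings are the images of those of $\widetilde C$. For any other extension $\widetilde C\to\widetilde C'$, the map $\mathcal O_{\widetilde C'}\to p_*\mathcal O_{\widetilde C}$ is an isomorphism by the five lemma. Thus $p_1$ and $p_2$ extend, uniquely up to unique isomorphism. Stability depends only on the closed fibre, so $\sigma$ is étale.

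(3) Let $C$ be a log curve over an fs log scheme. By §2.2, a log map $f\colon C\to V_1\times V_2$ is the same as two contractions $p_i\colon C\to C_i$ and two stable log maps $f_i\colon C_i\to V_i$. It remains to show that $f$ is stable if and only if $(p_1,p_2)$ is.

Let $E$ be an unstable component of a geometric fibre of $C$, that is, a rational component with at most two special points. Suppose $p_i$ is nonconstant on $E$. Then it embeds the nonspecial locus of $E$ in the nonspecial locus of $C_i$. So $p_i(E)$ is also an unstable component, and the stable map $f_i$ is nonconstant on it. Hence $f_ip_i$ is constant on $E$ if and only if $p_i$ is. Therefore $f$ and $(p_1,p_2)$ contract the same unstable components. ∎

The second lemma appears in [H] and [R].

**Lemma 2.** *The stabilization map $\mathfrak M\to\overline M$ is log smooth.*

*Proof.* The maps $\overline M_{g,n+m}\to\mathfrak M$ that forget $m$ markings without stabilizing are strict, smooth and jointly surjective. By (L1), the stacks $L\overline M_{g,n+m}$ form a smooth cover of $L\mathfrak M$. Each composite $\overline M_{g,n+m}\to\overline M$ is a tower of universal log curves [FK], so it is log smooth. Now apply (L2). ∎

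The third lemma is a relative form of Siebert's observation [S, Theorem 4.6].

**Lemma 3.** *Let $Z\to T$ be a map from a finite type DM stack to a pure-dimensional stack. Suppose two perfect obstruction theories for it have dual complexes isomorphic to the same complex of vector bundles $[F_0\to F_1]$. Then their virtual classes agree.*

*Proof.* The two theories give two closed embeddings of the intrinsic normal cone $\mathfrak C=\mathfrak C_{Z/T}$ in $[F_1/F_0]$ [BF]. Let $\Gamma_1,\Gamma_2\subset F_1$ be the preimages. They are cones of the same pure dimension. The $i$-th virtual class is the intersection of $\Gamma_i$ with the zero section. This is the part of $c(F_1)\cap s(\Gamma_i)$ of the virtual dimension, where $s$ is the Segre class [F, Example 4.1.8].

Each $\Gamma_i\to\mathfrak C$ is an $F_0$-torsor. So $\Gamma=\Gamma_1\times_{\mathfrak C}\Gamma_2$ lies in exact sequences of cones

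$$0\to F_0\to\Gamma\to\Gamma_i\to0\qquad(i=1,2).$$

By [F, Example 4.1.6], $s(\Gamma_1)=c(F_0)\cap s(\Gamma)=s(\Gamma_2)$. ∎

## 4. Proof of the theorem

Define

$$D=Y\times^{\rm fs}_{\mathfrak M^2}\mathfrak D,\qquad P=Y\times^{\rm fs}_{\overline M^2}\overline M.$$

The map $\mathfrak D\to\overline M$ induces a map $l\colon D\to P$ over $Y$. By Lemma 1(3) and the definition of $Q$, both squares of

$$\begin{array}{ccccc}
M&\xrightarrow{\ h\ }&Q&\longrightarrow&X\\
\downarrow&&\downarrow&&\ \ \downarrow{\scriptstyle a}\\
D&\xrightarrow{\ l\ }&P&\longrightarrow&Y
\end{array}$$

are fs cartesian. **Since $a$ is strict, they are also cartesian on underlying stacks.** We show that both sides of the theorem equal $a^![P]$.

### Step 1. The map $h$ is proper and $h_*a^![D]=a^![P]$

By Lemma 1(1) and (L3), $D\to Y$ is proper and of DM type. Since $\Delta$ is finite, (L3) shows that $P\to Y$ is finite. Hence $l$ is proper and of DM type, and its base change $h$ is proper.

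The map $Y\to\mathfrak M^2$ is log étale by (L2). By base change and Lemma 1(2), the composite $D\to\mathfrak D\xrightarrow{\sigma}\mathfrak M$ is log étale. By Lemma 2, $Y\to\overline M^2$ is log smooth, and hence so is $P\to\overline M$. Thus $D$ and $P$ are log smooth over $\mathbb C$. By (L4), they are normal, and $D^\circ$ and $P^\circ$ are dense in them.

We have $\mathfrak M^\circ=\overline M^\circ=M_{g,n}$, the stack of smooth curves, and so $Y^\circ=M_{g,n}^2$. A contraction of a smooth curve is an isomorphism, so $\mathfrak D^\circ=M_{g,n}$. By (L4),

$$D^\circ=M_{g,n}=P^\circ,$$

and $l$ restricts to the identity. Therefore $D$ and $P$ are integral and $l$ is birational. Now apply (V2).

### Step 2. The class $a^![D]$ equals $[M]^{\rm vir}$

Since $D\to\mathfrak M$ is log étale, the strict map $D\to L\mathfrak M$ is étale. The composite $M\to D\to L\mathfrak M$ is strict and lifts the map recording the source curve, so it is the map of §2.2. Thus $[M]^{\rm vir}$ is the virtual class of an obstruction theory for $M\to D$ with dual complex $R\pi_*f^*T^{\log}_{V_1\times V_2}$.

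Write the universal map over $M$ as $f=(f_1p_1,f_2p_2)$, as in Lemma 1, and let $\pi_i\colon C_i\to M$ be the contracted curves. The class $a^![D]$ also comes from an obstruction theory for $M\to D$. By cohomology and base change, its dual complex is $\bigoplus_iR\pi_{i*}f_i^*T^{\log}_{V_i}$.

Since $Rp_{i*}\mathcal O_C=\mathcal O_{C_i}$, the projection formula gives

$$R\pi_*f^*T^{\log}_{V_1\times V_2}\;\cong\;\bigoplus_iR\pi_{i*}Rp_{i*}\,p_i^*f_i^*T^{\log}_{V_i}\;\cong\;\bigoplus_iR\pi_{i*}f_i^*T^{\log}_{V_i}.$$

By Lemma 3, the two classes agree on every quasi-compact open substack of $M$.

### Step 3. The class (1) equals $a^![P]$

Apply $L$ to the square defining $P$. By (L1), we get an ordinary cartesian square

$$\begin{array}{ccc}
LP&\longrightarrow&LY\\
\downarrow&&\downarrow\\
L\overline M&\xrightarrow{\ \delta\ }&L(\overline M^2).
\end{array}$$

The right vertical arrow is smooth, because $Y\to\overline M^2$ is log smooth. Hence $\delta^![LY]=[LP]$. By (V1),

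$$\delta^!a^![LY]=a^!\delta^![LY]=a^![LP]$$

on $LQ=X\times_YLP$. Since $Q\to P$ is strict, the open substack $Q\subset LQ$ is the preimage of $P\subset LP$. Restricting to it gives $(\delta^!a^![LY])|_Q=a^![P]$.

### Conclusion

Steps 2, 1 and 3, in that order, give

$$h_*[M]^{\rm vir}=h_*a^![D]=a^![P]=\big(\delta^!a^![LY]\big)\big|_Q.$$

By (1), this is the theorem. ∎

**Remark.** One cannot simply apply $L$ throughout, because $L$ does not preserve properness. For example, it turns a log blowup into an open immersion. Base change along $Y\to\mathfrak M^2$ does preserve properness, but the log smooth map $Y\to\overline M^2$ need not be flat. Step 1 needs properness but no flatness, and Step 3 needs flatness but no properness. Using a different construction in each step is what makes semistable reduction unnecessary.
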